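\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cf}{\mathrm{cf}}

\begin{document}

\title{J\'onsson Semigroups of Singular Cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An infinite semigroup is called \emph{J\'onsson} if all its proper subsemigroups have smaller cardinality. McKenzie proved in 1971 that the generalized continuum hypothesis forces every J\'onsson semigroup to be a group. Without that hypothesis, the problem remained open for singular cardinalities of countable cofinality. We solve it in ZFC for $\aleph_\omega$, for every other cardinal that is not a limit of singular cardinals, and for several further classes of cardinals. We also prove that every J\'onsson semigroup, of any cardinality, is a group unless there is an inner model with a measurable cardinal. The same conclusion follows from Shelah's strong hypothesis, and from the proper forcing axiom. Whether large cardinals can produce a counterexample is left undecided.
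\end{abstract}

\section{Introduction}

An infinite algebra in a countable language is a \emph{J\'onsson algebra} if it has no proper subalgebra of the same cardinality. Such algebras have been studied both in set theory, where one asks which cardinalities they can have, and in algebra, where one asks which familiar structures can have this property (see~\cite{Coleman} for a survey). The Pr\"ufer groups are countable examples. Shelah~\cite{Sh69} constructed the first uncountable J\'onsson group, and Corson~\cite{Corson} showed that there is a J\'onsson group in every cardinality in which there is a J\'onsson algebra. Some of these groups remain J\'onsson when the inversion is forgotten, that is, they are \emph{J\'onsson semigroups}. This is so for the periodic groups of Corson/Olshanskii/Varghese~\cite{COV}, and for the groups of Po\'or/Rinot~\cite{PR}, which exist in the successor of every regular cardinal.

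It is natural to ask whether every J\'onsson semigroup is a group. McKenzie~\cite{McKenzie} proved that the answer is yes, assuming the generalized continuum hypothesis (GCH). The assumption is needed only when the cardinality $\kappa$ of the semigroup is singular of countable cofinality, where it guarantees that a set of size less than $\kappa$ has fewer than $\kappa$ transformations. The theorem continues to be quoted with this hypothesis (e.g., in~\cite{DK}). To our knowledge it has not been known whether the hypothesis can be removed even for $\kappa = \aleph_\omega$, for instance when $2^{\aleph_0} > \aleph_\omega$.

This article is concerned with removing GCH from McKenzie's theorem. Our main result (Theorem~\ref{main}) says that if a J\'onsson semigroup of cardinality $\kappa$ is not a group, then the cardinalities of its uncountable principal right ideals form an unbounded set of singular cardinals $\lambda < \kappa$. Moreover, for each such $\lambda$ and each infinite $\theta < \lambda$, at least $\kappa$ sets of size $\theta$ are needed to cover all the subsets of $\lambda$ of size $\theta$. Unlike $2^\lambda$, these covering numbers are tightly constrained. We deduce, in ZFC, that every J\'onsson semigroup of cardinality $\aleph_\omega$ is a group. The same goes for all cardinals below $\aleph_{\omega^2}$, all cardinals $\aleph_{\alpha+\omega}$, the least fixed point of the aleph function, and all cardinals above a strongly compact one (Theorem~\ref{zfc}). We then show that all J\'onsson semigroups are groups under Shelah's strong hypothesis, under the proper forcing axiom, in every ccc forcing extension of a model of GCH, and whenever there is no inner model with a measurable cardinal (Theorem~\ref{all}). In particular, a counterexample cannot be forced without large cardinals. The last section treats regular semigroups and commutative semigroups, in all cardinalities and with no extra hypothesis.

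We do not obtain a ZFC proof for all semigroups and all cardinals at once. What remains is described at the end of Section~\ref{arith-sect}. The reduction to countable cofinality in Section~\ref{ideal-sect} is McKenzie's result, which we prove because we need the intermediate steps. The new ingredient is the argument of Section~\ref{stab-sect}, which counts invariant subsets of an ideal instead of transformations of it.

\section{Preliminaries}

\subsection{Semigroups}

For a semigroup $S$, we write $S^1$ for the monoid obtained by adjoining an identity to $S$. Given $X \subseteq S$, we write $\langle X \rangle$ for the subsemigroup generated by $X$, and $X^{(k)}$ for the set of all products of $k$ elements of $X$. Subsemigroups and ideals are allowed to be empty, and an ideal is two-sided unless we say otherwise. Note that every left or right ideal is a subsemigroup. Recall also that $S$ is a group if and only if $zS = S = Sz$ for all $z \in S$.

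Let $S$ be a J\'onsson semigroup of cardinality $\kappa$. We call a set \emph{small} if its cardinality is less than $\kappa$, and \emph{large} otherwise. Thus every proper subsemigroup of $S$ is small, and every large subset of $S$ generates $S$. The opposite semigroup of $S$ is again J\'onsson, so each statement about $S$ has a left-right dual.

\subsection{Covering Numbers}

We work in ZFC, and refer to~\cite{Jech} for standard set-theoretic notions. The cofinality of a cardinal $\kappa$ is denoted by $\cf(\kappa)$, and its successor by $\kappa^+$.

For a set $Q$ and an infinite cardinal $\theta$, let $[Q]^{\leq\theta}$ be the set of subsets of $Q$ having at most $\theta$ elements. A family $\A \subseteq [Q]^{\leq \theta}$ is \emph{cofinal} if each member of $[Q]^{\leq\theta}$ is contained in a member of $\A$. For a cardinal $\lambda > \theta$, we denote by $\cf([\lambda]^{\leq\theta})$ the least cardinality of a cofinal subfamily of $[\lambda]^{\leq\theta}$.

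A family $\A \subseteq [Q]^{\leq\theta}$ is \emph{stationary} if it meets every closed unbounded subset of $[Q]^{\leq\theta}$. We shall use only one property of such a family: given $x \in Q$ and countably many functions $Q \to Q$, some member of $\A$ contains $x$ and is closed under all these functions.

The next theorem collects the results of Shelah that we need. The first two are from~\cite[Section 2 and Theorem 6.3]{Sh420}, and the third is from~\cite{ShCA} (see also~\cite[Section 7]{AM}). \emph{Shelah's strong hypothesis} is the assertion that the pseudopower $\mathrm{pp}(\mu)$ equals $\mu^+$ for every singular cardinal $\mu$. It enters our arguments only through statement (2).

\begin{theorem}[Shelah] \label{shelah}
Let $\theta < \lambda$ be infinite cardinals.
\begin{enumerate}
\item[$(1)$] There is a stationary subset of $\, [\lambda]^{\leq\theta}$ of cardinality $\cf([\lambda]^{\leq\theta})$.
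\item[$(2)$] Shelah's strong hypothesis implies that $\cf([\lambda]^{\leq\theta}) \leq \lambda^+$.
\item[$(3)$] If $\lambda = \aleph_\alpha$ for a limit ordinal $\alpha < \lambda$, and $\theta = |\alpha|$, then $\cf([\lambda]^{\leq\theta}) < \aleph_{\theta^{+4}}$, where $\theta^{+4}$ is the fourth successor of $\theta$.
\end{enumerate}
\end{theorem}

\section{Ideals} \label{ideal-sect}

In this section we describe the ideals of a J\'onsson semigroup that is not a group, and recover McKenzie's restriction on its cardinality. For an element $c$ of a semigroup $S$, put
$$R_c = \{z \in S : c \notin zS^1\} \quad \text{ and } \quad L_c = \{z \in S : c \notin S^1z\}.$$

\begin{lemma} \label{basic}
Every J\'onsson semigroup $S$ has the following properties.
\begin{enumerate}
\item[$(1)$] $S = S^{(k)}$ for all $k \geq 1$.
\item[$(2)$] For each $c \in S$, the set $R_c$ is a small right ideal, and $L_c$ is a small left ideal.
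\item[$(3)$] Either $zS = S$ for all $z \in S$, or $zS$ is small for all $z \in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If some $c \in S$ were not in $S^{(2)}$, then $S \setminus \{c\}$ would be a large proper subsemigroup. So $S = S^{(2)}$, and the claim follows by induction.

\medskip

(2) Since $zsS^1 \subseteq zS^1$ for all $z, s \in S$, the set $R_c$ is a right ideal. It does not contain $c$, and so it is small. The statement about $L_c$ is dual.

\medskip

(3) Each $zS$ is a subsemigroup, and is therefore either small or equal to $S$. The set $\{z \in S : zS = S\}$ is a subsemigroup, and its complement $\{z \in S : zS \text{ is small}\}$ is a right ideal. One of these two sets is large, and hence equal to $S$.
\end{proof}

\begin{proposition}[McKenzie] \label{regular-card}
A J\'onsson semigroup of regular cardinality is a group.
\end{proposition}

\begin{proof}
Let $S$ be a counterexample. By Lemma~\ref{basic}(3) and its dual, after passing to the opposite semigroup if necessary, we may assume that $zS$ is small for all $z \in S$. Since $|S|$ is regular, the union of a small family of small sets is small.

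Fix $x \in S$, let $Q = xS^1$, and for each $s \in S$ define $\rho_s : Q \to Q$ by $\rho_s(q) = qs$. Choose $z \in S \setminus \bigcup_{q \in Q} L_q$. Then $Q \subseteq S^1z$, and so $\rho_s$ depends only on $zs$. As $zS$ is small, there are a large set $X \subseteq S$ and a function $f$ such that $\rho_s = f$ for all $s \in X$.

Since $X$ generates $S$, every $\rho_s$ is a positive power of $f$. Writing an element of $X$ as a product of two elements of $S$, we find that $f = f^{k+1}$ for some $k \geq 1$. Thus $f^k$ is idempotent, and $T = \{s \in S : \rho_s = f^k\}$ is a subsemigroup containing $X^{(k)}$. Now $S = S^{(k)} = X^{(k)}S^1$, and principal right ideals are small, so $X^{(k)}$ must be large. Hence $T = S$, which means that $xS$ has only one element.

We have shown that $|xS^1| \leq 2$ for all $x \in S$. Therefore $S = R_a \cup R_b \cup R_c$ for any three distinct elements $a,b,c \in S$, contrary to Lemma~\ref{basic}(2).
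\end{proof}

We turn to singular cardinalities. The counting in part (1) below is an instance of a theorem of Kearnes/Oman~\cite{KO} on the principal order ideals of J\'onsson posets.

\begin{lemma} \label{singular}
Let $S$ be a J\'onsson semigroup of singular cardinality $\kappa$ that is not a group. For each cardinal $\lambda < \kappa$, let $I_\lambda = \{z \in S : |zS^1| \leq \lambda\}$.
\begin{enumerate}
\item[$(1)$] Each $I_\lambda$ is a small ideal.
\item[$(2)$] Every proper left ideal and every proper right ideal is contained in some $I_\lambda$.
\item[$(3)$] $S = \bigcup_{\lambda < \kappa} I_\lambda$.
\item[$(4)$] $\cf(\kappa) = \aleph_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For all $z, s \in S$, the set $zsS^1$ is a subset of $zS^1$, and $szS^1$ is an image of $zS^1$. Hence $I_\lambda$ is an ideal, and it suffices to show that $I_\lambda \neq S$. In doing so we may assume that $\lambda \geq \cf(\kappa)$.

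Take a set $C \subseteq S$ of cardinality $\lambda^+$, noting that $\lambda^+ < \kappa$. Each $R_c$ is small, and $\lambda^+$ is a regular cardinal greater than $\cf(\kappa)$. So there are a cardinal $\mu < \kappa$ and a set $D \subseteq C$ of cardinality $\lambda^+$ such that $|R_c| \leq \mu$ for all $c \in D$. Then $\bigcup_{c \in D} R_c$ is small. Any $z \in S$ outside this union satisfies $D \subseteq zS^1$, and hence $z \notin I_\lambda$.

\medskip

(2) A proper right ideal $J$ is small, and is contained in $I_{|J|}$. A proper left ideal $J$ is small as well, and is contained in $J' = \{z \in S : |S^1z| \leq |J|\}$. By the dual of (1), $J'$ is a small ideal. In particular, it is a proper right ideal, so the first case applies to it.

\medskip

(3) Since $S$ is not a group, it has a nonempty proper left or right ideal. By (2), some $I_\lambda$ is nonempty, and so $zS$ is small for some $z \in S$. By Lemma~\ref{basic}(3), the same is true of every $z \in S$.

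\medskip

(4) We claim that for each $\lambda < \kappa$ there is a cardinal $\lambda' < \kappa$ such that $uv \notin I_\lambda$ whenever $u, v \in S \setminus I_{\lambda'}$. By (1) and Lemma~\ref{basic}(1), there are $a, b \in S$ with $ab \notin I_\lambda$. Using (2), choose $\lambda'$ so that $L_a \cup R_b \subseteq I_{\lambda'}$. If $u, v \notin I_{\lambda'}$, then $a \in S^1u$ and $b \in vS^1$. Hence $ab \in S^1uvS^1$, and so $uv \notin I_\lambda$, proving the claim.

Now choose $\lambda_0 < \kappa$ with $I_{\lambda_0} \neq \emptyset$, set $\lambda_{n+1} = \lambda_n'$ for all $n \in \N$, and let $J = \bigcup_{n \in \N} I_{\lambda_n}$. By the claim, $S \setminus J$ is a proper subsemigroup. It is therefore small, and so $J$ is large. By (1), this is possible only if $\sup_n \lambda_n = \kappa$.
\end{proof}

\section{Stabilizers} \label{stab-sect}

Our aim now is to restrict the possible cardinalities of the principal right ideals. For a subset $A$ of a semigroup $S$, the \emph{stabilizer}
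$$N(A) = \{s \in S : As \subseteq A\}$$
is a subsemigroup, and it equals $S$ exactly when $A$ is a right ideal. So in a J\'onsson semigroup, a set that is not a right ideal has a small stabilizer. The next lemma shows that countably many elements suffice to escape from any small family of such stabilizers.

\begin{lemma} \label{escape}
Let $S$ be a J\'onsson semigroup of cardinality $\kappa$, where $\cf(\kappa) = \aleph_0$. Let $\A$ be a family of fewer than $\kappa$ subsets of $S$, none of which is a right ideal. Then there is a countable set $Z \subseteq S$ such that $AZ \not\subseteq A$ for all $A \in \A$.
\end{lemma}

\begin{proof}
Let $(\kappa_n)_{n \in \N}$ be a sequence of cardinals less than $\kappa$, with supremum $\kappa$. For each $n \in \N$, let
$$U_n = \bigcup \, \{N(A) : A \in \A, \ |N(A)| \leq \kappa_n\}.$$
Then $|U_n| \leq |\A| \cdot \kappa_n < \kappa$, and so we can choose $z_n \in S \setminus U_n$. Put $Z = \{z_n : n \in \N\}$.

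If $A \in \A$, then $N(A)$ is a proper subsemigroup of $S$, and hence $|N(A)| \leq \kappa_n$ for some $n$. For this $n$ we have $N(A) \subseteq U_n$, and therefore $Az_n \not\subseteq A$.
\end{proof}

We apply the lemma to families that are rich enough to contain an invariant set for each countable $Z$.

\begin{theorem} \label{main}
Let $S$ be a J\'onsson semigroup of cardinality $\kappa$ that is not a group. Then $\kappa$ is singular of countable cofinality, and the cardinals $\, |xS^1|$ $(x \in S)$ are less than $\kappa$ and have supremum $\kappa$. Moreover, every uncountable cardinal $\lambda$ of the form $\, |xS^1|$ satisfies the following conditions.
\begin{enumerate}
\item[$(1)$] $\lambda$ is singular.
\item[$(2)$] $\lambda^{\aleph_0} \geq \kappa$.
\item[$(3)$] $\cf([\lambda]^{\leq\theta}) \geq \kappa$ for every infinite cardinal $\theta < \lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
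The first assertions follow from Proposition~\ref{regular-card} and Lemma~\ref{singular}(1,3,4).

Suppose that $Q = xS^1$ has uncountable cardinality $\lambda$. Let us say that a family $\A$ is \emph{adequate} if its members are proper subsets of $Q$ containing $x$, and for every countable $Z \subseteq S$ there is some $A \in \A$ with $AZ \subseteq A$. Any right ideal containing $x$ contains $Q$, and so no member of an adequate family is a right ideal. By Lemma~\ref{escape}, it follows that
\begin{equation} \label{adequate}
|\A| \geq \kappa \ \text{ for every adequate family } \A. \tag{$*$}
\end{equation}
Each of the three conditions comes from a different choice of $\A$.

\medskip

(1) Suppose that $\lambda$ is regular. Enumerate $Q$ without repetition as $\{q_\alpha : \alpha < \lambda\}$, with $q_0 = x$, and let $A_\delta = \{q_\alpha : \alpha < \delta\}$ for $0 < \delta < \lambda$. If $Z \subseteq S$ is countable, then each $A_\delta Z$ is a subset of $Q$ of cardinality less than $\lambda$. Hence there are ordinals $1 = \delta_0 \leq \delta_1 \leq \cdots$ less than $\lambda$, such that $A_{\delta_n}Z \subseteq A_{\delta_{n+1}}$ for all $n \in \N$. Since $\lambda$ is regular and uncountable, $\delta = \sup_n \delta_n$ is less than $\lambda$, and clearly $A_\delta Z \subseteq A_\delta$. Thus $\{A_\delta : 0 < \delta < \lambda\}$ is an adequate family of cardinality $\lambda < \kappa$, which contradicts \eqref{adequate}.

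\medskip

(2) If $Z \subseteq S$ is countable, then $A = \{x\} \cup x\langle Z \rangle$ is a countable subset of $Q$ with $AZ \subseteq A$. Hence the family of all countable subsets of $Q$ containing $x$ is adequate. It has $\lambda^{\aleph_0}$ members, so the claim follows from \eqref{adequate}.

\medskip

(3) By Theorem~\ref{shelah}(1), there is a stationary family $\mathcal{B} \subseteq [Q]^{\leq\theta}$ of cardinality $\cf([\lambda]^{\leq\theta})$. Its members are proper subsets of $Q$, because $\theta < \lambda$. Given a countable set $Z \subseteq S$, some member of $\mathcal{B}$ contains $x$ and is closed under all the functions $Q \to Q$ of the form $q \mapsto qz$ $(z \in Z)$. So $\{A \in \mathcal{B} : x \in A\}$ is adequate, and \eqref{adequate} gives $|\mathcal{B}| \geq \kappa$.
\end{proof}

\section{Cardinal Arithmetic} \label{arith-sect}

We next examine when the conditions in Theorem~\ref{main} are impossible to meet. For many cardinals this can be established in ZFC. Note that the first case below, which includes $\aleph_\omega$, does not depend on Theorem~\ref{shelah}.

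\begin{theorem} \label{zfc}
A J\'onsson semigroup of cardinality $\kappa$ is a group in each of the following cases.
\begin{enumerate}
\item[$(1)$] $\kappa$ is not a limit of singular cardinals. This includes every $\kappa < \aleph_{\omega^2}$, and every $\kappa$ of the form $\aleph_{\alpha + \omega}$.
\item[$(2)$] $\lambda^{\aleph_0} < \kappa$ for all $\lambda < \kappa$.
\item[$(3)$] $\kappa$ is greater than some strongly compact cardinal.
\item[$(4)$] $\kappa = \aleph_\delta$ for an uncountable limit cardinal $\delta$, and the fixed points of the aleph function below $\kappa$ are bounded in $\kappa$. This includes $\aleph_{\omega_\omega}$ and the least fixed point.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $S$ is a J\'onsson semigroup of cardinality $\kappa$ that is not a group. Let $\Lambda$ be the set of uncountable cardinals of the form $|xS^1|$ $(x \in S)$. By Theorem~\ref{main}, $\kappa$ is singular, and $\Lambda$ is an unbounded subset of $\kappa$. Cases (1) and (2) are then ruled out by the corresponding parts of that theorem.

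\medskip

(3) Let $\chi < \kappa$ be strongly compact, and choose $\lambda \in \Lambda$ with $\lambda \geq \chi$. By a theorem of Solovay~\cite{Solovay}, $\mu^{<\chi} = \mu$ for every regular cardinal $\mu \geq \chi$. Hence $\lambda^{\aleph_0} \leq \lambda^+ < \kappa$, contrary to Theorem~\ref{main}(2).

\medskip

(4) Choose $\lambda \in \Lambda$ above all the fixed points that are less than $\kappa$, and write $\lambda = \aleph_\alpha$. Then $\alpha < \lambda$, and $\alpha$ is a limit ordinal, since $\lambda$ is singular. Let $\theta = |\alpha|$. As $\alpha < \delta$ and $\delta$ is a limit cardinal, we have $\theta^{+4} < \delta$. Now Theorem~\ref{shelah}(3) gives $\cf([\lambda]^{\leq\theta}) < \aleph_{\theta^{+4}} < \kappa$, contrary to Theorem~\ref{main}(3).
\end{proof}

The next result covers all cardinalities simultaneously. Taking $W$ to be the whole universe in (3) gives back McKenzie's theorem.

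\begin{theorem} \label{all}
Each of the following assumptions implies that every J\'onsson semigroup is a group.
\begin{enumerate}
\item[$(1)$] Shelah's strong hypothesis.
\item[$(2)$] The proper forcing axiom.
\item[$(3)$] There is an inner model $W$ of $\, \mathrm{ZFC} + \mathrm{GCH}$, such that every set of ordinals of cardinality $\aleph_1$ is contained in a member of $W$ of cardinality $\aleph_1$ $($cardinalities being computed in the universe$)$. This holds in every ccc forcing extension of a model of $\, \mathrm{GCH}$.
\item[$(4)$] There is no inner model with a measurable cardinal.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that some J\'onsson semigroup, of cardinality $\kappa$, is not a group. By Theorem~\ref{main}, there is a singular cardinal $\lambda$ with $\lambda^+ < \kappa$, for which
\begin{equation} \label{gap}
\lambda^{\aleph_0} > \lambda^+ \quad \text{ and } \quad \cf([\lambda]^{\leq\aleph_1}) > \lambda^+. \tag{$**$}
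\end{equation}
We check that this is incompatible with each of the four assumptions.

\medskip

(1) The second inequality in \eqref{gap} contradicts Theorem~\ref{shelah}(2).

\medskip

(2) Viale~\cite{Viale} showed that the proper forcing axiom implies $\mu^{\aleph_0} = \mu$ for every regular $\mu \geq \aleph_2$. Taking $\mu = \lambda^+$ contradicts the first inequality in \eqref{gap}.

\medskip

(3) By assumption, $W \cap [\lambda]^{\leq\aleph_1}$ is cofinal in $[\lambda]^{\leq\aleph_1}$. Since GCH holds in $W$, the subsets of $\lambda$ that belong to $W$ are in bijection with the ordinal $(\lambda^+)^W$, which is at most $\lambda^+$. Hence $\cf([\lambda]^{\leq\aleph_1}) \leq \lambda^+$, contradicting \eqref{gap}. In a ccc forcing extension we may take $W$ to be the ground model, because a name for an ordinal has only countably many possible values.

\medskip

(4) The Dodd--Jensen core model $K$ satisfies ZFC and GCH. If there is no inner model with a measurable cardinal, then by the covering lemma~\cite{DJ}, every uncountable set of ordinals is contained in a member of $K$ of the same cardinality. So (3) applies with $W = K$.
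\end{proof}

These results stop short of proving in ZFC that every J\'onsson semigroup is a group. The least cardinality that Theorem~\ref{zfc} does not always cover is $\aleph_{\omega^2}$. By Theorem~\ref{main}, a counterexample of that cardinality would require
$$\cf\big([\aleph_{\omega \cdot (n+1)}]^{\leq \aleph_{\omega \cdot n}}\big) \geq \aleph_{\omega^2}$$
for infinitely many $n \in \N$. We do not know whether a counterexample, of this or any other cardinality, is consistent relative to large cardinals.

\section{Regular Elements}

We finish with two algebraic restrictions on a possible counterexample, which involve no cardinal arithmetic. An element $s$ of a semigroup $S$ is \emph{regular} if $ss's = s$ for some $s' \in S$, and $S$ is \emph{regular} if all its elements are. For example, inverse semigroups are regular.

\begin{proposition} \label{algebraic}
Let $S$ be a J\'onsson semigroup that is not a group.
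\begin{enumerate}
\item[$(1)$] The set of regular elements of $S$ is small.
\item[$(2)$] No uncountable principal right ideal of $S$ is contained in a principal left ideal.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa = |S|$. By Theorem~\ref{main}, $\kappa$ is singular of countable cofinality, and the principal right ideals of $S$ are small, with cardinalities unbounded in $\kappa$.

\medskip

(1) Choose $x \in S$ with $xS \neq \{x\}$. Then $F = \{s \in S : xs = x\}$ is a proper subsemigroup, and so it is small. By Lemma~\ref{singular}(1,2), there is a small ideal $I$ containing $L_x$. If $e \in S \setminus I$ is idempotent, then $x \in S^1e$, and hence $e \in F$.

Let $P$ be the set of regular elements in $S \setminus I$, and for each $s \in P$ fix $s' \in S$ with $ss's = s$. The idempotents $ss'$ and $s's$ lie outside $I$, since $s$ does, and therefore they belong to $F$. So we can define $\varphi : P \to xS \times F$ by $\varphi(s) = (xs, s's)$. If $\varphi(t) = \varphi(s)$, then $xts' = xss' = x$, and thus
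$$t = tt't = (ts')s \in Fs.$$
Hence each fiber of $\varphi$ has at most $|F|$ elements. The number of regular elements is therefore at most $|I| + |xS| \cdot |F|^2$, which is less than $\kappa$.

\medskip

(2) Suppose that $Q = xS^1$ is contained in $S^1z$. Then the function $Q \to Q$ given by $q \mapsto qs$ depends only on $zs$. Let $(\kappa_n)_{n \in \N}$ be a sequence of cardinals less than $\kappa$, with supremum $\kappa$. Since $|zS| \cdot \kappa_n < \kappa$, the map $s \mapsto zs$ has a fiber $X_n$ with more than $\kappa_n$ elements. Choose $z_n \in X_n$ for each $n$, and put $X = \bigcup_{n \in \N} X_n$ and $Z = \{z_n : n \in \N\}$. Then $X$ is large, and so
$$Q = \{x\} \cup x\langle X \rangle = \{x\} \cup x\langle Z \rangle,$$
which is countable.
\end{proof}

\begin{corollary}
Let $S$ be a J\'onsson semigroup of any cardinality. If $S$ is regular, or if every left ideal of $S$ is two-sided $($for instance, if $S$ is commutative$)$, then $S$ is a group.
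\end{corollary}

\begin{proof}
The first case is immediate from Proposition~\ref{algebraic}(1). In the second case, $xS^1 \subseteq S^1x$ for all $x \in S$. If $S$ were not a group, then some $xS^1$ would be uncountable, by Theorem~\ref{main}, contradicting Proposition~\ref{algebraic}(2).
\end{proof}

\begin{thebibliography}{00}

\bibitem{AM} U.\ Abraham and M.\ Magidor, \emph{Cardinal arithmetic,} in: Handbook of Set Theory, Springer, Dordrecht, 2010, 1149--1227.

\bibitem{Coleman} E.\ Coleman, \emph{Jonsson groups, rings and algebras,} Irish Math.\ Soc.\ Bull.\ \textbf{36} (1996) 34--45.

\bibitem{Corson} S.\ M.\ Corson, \emph{J\'onsson groups of various cardinalities,} Proc.\ Amer.\ Math.\ Soc.\ \textbf{150} (2022); arXiv:2101.11035.

\bibitem{COV} S.\ M.\ Corson, A.\ Olshanskii, and O.\ Varghese, \emph{Steep uncountable groups,} arXiv:2305.02953.

\bibitem{DJ} A.\ Dodd and R.\ Jensen, \emph{The covering lemma for $K$,} Ann.\ Math.\ Logic \textbf{22} (1982) 1--30.

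\bibitem{DK} J.\ DuBeau and K.\ A.\ Kearnes, \emph{An uncountable J\'onsson algebra in a minimal variety,} arXiv:1905.13375.

\bibitem{Jech} T.\ Jech, \emph{Set Theory,} third edition, Springer, Berlin, 2003.

\bibitem{KO} K.\ A.\ Kearnes and G.\ Oman, \emph{J\'onsson posets and unary J\'onsson algebras,} Algebra Universalis \textbf{69} (2013) 101--112.

\bibitem{McKenzie} R.\ McKenzie, \emph{On semigroups whose proper subsemigroups have lesser power,} Algebra Universalis \textbf{1} (1971) 21--25.

\bibitem{PR} M.\ Po\'or and A.\ Rinot, \emph{A Shelah group in ZFC,} arXiv:2305.11155.

\bibitem{Sh69} S.\ Shelah, \emph{On a problem of Kurosh, J\'onsson groups, and applications,} in: Word Problems II, North-Holland, Amsterdam, 1980, 373--394.

\bibitem{Sh420} S.\ Shelah, \emph{Advances in cardinal arithmetic,} in: Finite and Infinite Combinatorics in Sets and Logic, Kluwer, Dordrecht, 1993, 355--383. (Numbering as in arXiv:0708.1979.)

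\bibitem{ShCA} S.\ Shelah, \emph{Cardinal Arithmetic,} Oxford Logic Guides \textbf{29}, Oxford University Press, 1994.

\bibitem{Solovay} R.\ M.\ Solovay, \emph{Strongly compact cardinals and the GCH,} Proc.\ Sympos.\ Pure Math.\ \textbf{25}, Amer.\ Math.\ Soc., 1974, 365--372.

\bibitem{Viale} M.\ Viale, \emph{The proper forcing axiom and the singular cardinal hypothesis,} J.\ Symbolic Logic \textbf{71} (2006) 473--479.

\end{thebibliography}

\end{document}
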